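\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\D}{\mathcal D^s_\mu}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Lagrangian stable Euler flows]
{Lagrangian stable Euler flows born at conjugate points on a sphere and an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjugate point on the group of area-preserving diffeomorphisms is usually
read as a hint of Lagrangian stability. We prove a precise form of this
principle. On a closed rotationally symmetric surface, a point of the rigid
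rotation is conjugate to the identity if and only if other Euler flows, whose
time-one map is again a rotation, branch off from it. The configurations of such
a flow stay in a compact set for all time. Hence every non-flat rotationally
symmetric surface carries non-stationary Lagrangian stable flows arbitrarily
close to the rigid rotation. On the sphere, and on all ellipsoids of revolution
outside a discrete set, they include both closed geodesics and flows that never
return. The latter disprove, on these surfaces, the strong form of the aging
conjecture of Drivas, Elgindi and Jeong. Conversely, every Lagrangian stable flow
with non-constant vorticity has infinitely many conjugate points.
\end{abstract}

\maketitle

\section{Introduction}

The large-scale winds of a planet such as Jupiter are strikingly persistent, and
one may ask how much of this is due to the shape of the surface on which they
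blow. Tauchi and Yoneda \cite{TY} approached the question through Arnold's
description \cite{A} of Euler flows as geodesics on the group of area-preserving
diffeomorphisms. They showed that Misio{\l}ek's sufficient condition for a
conjugate point \cite{M96} holds for zonal flows supported away from the poles of
an oblate ellipsoid, and fails for every zonal flow on the sphere. Conjugate
points matter here because nearby geodesics refocus at them, which is taken to
suggest some stability of the particle motion. Many conjugate points are now
known, see \cite{M93,M96,Be,DMSY,Pr,LP}.

This suggestion has remained a heuristic, and the long-time evidence points the
other way. A zonal flow that is not rigid shears the fluid without bound, whether
or not it has conjugate points. Drivas, Elgindi and Jeong \cite{DEJ} proved that
all flows near a stable shearing steady state \emph{age}: the distance from the
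initial configuration tends to infinity. They conjectured that aging is generic,
and proposed as a strong form that only the time-periodic (isochronal) flows do
not age. See \cite{AS} for related results on generic loss of regularity. In this
paper we show that on a curved surface the conjugate points of the rigid rotation
create non-stationary flows that never shear the fluid by more than a bounded
amount.

To state the results we fix some notation; details are in Section \ref{sec:pre}.
Let $M$ be a closed connected oriented Riemannian surface with area form $\mu$,
and let $s>3$. Let $\D$ be the group of area-preserving $H^s$ diffeomorphisms,
$e$ its identity, and $X=T_e\D$ the space of divergence-free $H^s$ vector fields.
For $u_0\in X$, the geodesic $\eta_t=\exp(tu_0)$ of the $L^2$ metric is the flow
of the solution of
\begin{equation}\label{Euler}
\partial_tu+\nabla_uu=-\operatorname{grad}p,\qquad
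\operatorname{div}u=0,\qquad u|_{t=0}=u_0 .
\end{equation}

\begin{definition}
The point $\eta_t$ is \emph{conjugate} to $e$ along $\eta$ if the differential
$D\exp(tu_0)$ is not bijective. The flow is \emph{Lagrangian stable} if
$\{\eta_t\mid t\in\R\}$ is relatively compact in $\D$.
\end{definition}

Thus Lagrangian stability is a property of a single flow, as for Lagrange
stability in topological dynamics. It implies that $D\eta_t$ is bounded for all
time, so material curves keep bounded length.

We call $M$ \emph{rotationally symmetric} if it has an effective circle action
$R_\alpha$, $\alpha\in\R/2\pi\mathbb Z$, by isometries. Its generator
$K=\partial_\theta$ is a stationary solution of \eqref{Euler}, the \emph{rigid
rotation}, and $\exp(tK)=R_t$. The main examples are the ellipsoids
\[
M_a=\{(x,y,z)\in\R^3\mid x^2+y^2=a^2(1-z^2)\},\qquad a>0,
\]
with $M_1=S^2$. Our main theorems are the following.

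\begin{theorem}\label{thm:main}
Let $M$ be rotationally symmetric and $\alpha_0>0$. The following are equivalent.
\begin{enumerate}
\item $R_{\alpha_0}$ is conjugate to $e$ along the rigid rotation.
\item There are $\alpha_j\to\alpha_0$ and $u_j\to\alpha_0K$ in $X$ such that
$u_j\ne\alpha_jK$ and $\exp(u_j)=R_{\alpha_j}$.
\end{enumerate}
The flows in {\rm(2)} satisfy $\eta_{t+1}=R_{\alpha_j}\circ\eta_t$ for all
$t\in\R$. They are Lagrangian stable and stay at bounded distance from $e$.
If $M$ is not flat, then for infinitely many $\alpha_0$ they can be chosen
non-stationary.
\end{theorem}

After rescaling time, it follows that on a non-flat $M$ every neighborhood of $K$
contains non-stationary Lagrangian stable flows. On ellipsoids we can say more.

\begin{theorem}\label{thm:ell}
Let $M=M_a$ and $m\ge2$. There is a smooth curve
$\ve\mapsto(\alpha(\ve),u_\ve)\in\R\times X$, defined near $0$, such that
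\[
\exp(u_\ve)=R_{\alpha(\ve)},\qquad
u_\ve=\alpha(\ve)K+\ve\,\nabla^\perp(Y\cos m\theta)+O(\ve^2).
\]
Here $Y$ is a function of the latitude, positive away from the poles, $\alpha$ is
even, and $u_\ve$ is non-stationary for $\ve\neq0$. For all $a$ outside a discrete
subset of $(0,\infty)$ we have $\alpha''(0)\ne0$, so the values $\alpha(\ve)$
fill an interval. For $\ve\ne0$:
\begin{enumerate}
\item if $\alpha(\ve)/\pi$ is rational, then $\exp(tu_\ve)$ is a closed geodesic;
\item if $\alpha(\ve)/\pi$ is irrational, then $\exp(tu_\ve)\ne e$ for all
$t\ne0$.
\end{enumerate}
On the sphere, $u_\ve$ is of class $C^\infty$, $Y=(1-z^2)^{m/2}$, and
\begin{equation}\label{shift}
\alpha(\ve)=\pi(m+1)-\frac{m(m-1)^2}{16\pi}\,
\frac{\int_{-1}^1((Y^2)')^2\,dz}{\int_{-1}^1Y^2\,dz}\;\ve^2+O(\ve^4).
\end{equation}
\end{theorem}

The flows in (2) do not age, yet they are not stationary and their flow map is
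not periodic. So the strong form of the conjecture in \cite{DEJ} fails on these
surfaces. In (1) the velocity changes with time, but all particles return to
their initial positions simultaneously. To our knowledge, the closed geodesics
previously known on a closed surface are stationary flows, see
\cite[Section 6]{DMSY}.

The principle also holds in the opposite direction, with no symmetry assumption.

\begin{theorem}\label{thm:conv}
Let $M$ be any closed oriented surface, and suppose that $\curl u_0$ is not
constant. If $\int_0^\infty\|D\eta_t\|_{L^2}^{-2}\,dt=\infty$, in particular if
the flow is Lagrangian stable, then there are infinitely many points conjugate to
$e$ along $\eta$.
\end{theorem}

Finally, although the criterion used in \cite{TY} fails on the sphere, conjugate
points are the rule there. Define the angular momentum $L\in\R^3$ by
$L\cdot b=\int_{S^2}u\cdot(b\times x)\,\mu$ for $b\in\R^3$.

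\begin{theorem}\label{thm:L}
Every Euler flow on $S^2$ with $L\ne0$, stationary or not, has a conjugate point
at some time $0<t\le16\pi^2/(3|L|)$. For the rigid rotation this bound is $2\pi$
and is attained. Moreover, for $\alpha\le2\pi$ the path $(R_t)_{0\le t\le\alpha}$
is a shortest one among all smooth paths homotopic to it with fixed endpoints.
\end{theorem}

\begin{remark}
In finite dimensions, geodesics are known to bifurcate at conjugate points
\cite{PPT}. For fluids, Misio{\l}ek \cite{M15} proved that $\exp$ is not
injective near a conjugate point. That result does not control the common
endpoint, and so says nothing about later times. The point of Theorem
\ref{thm:main} is that the endpoint can be kept an isometry. Kelvin's theorem
then determines the flow for all time, as observed for geodesic loops in
\cite{KMS}. To first order in $\ve$, the flows of Theorem \ref{thm:ell} on $S^2$
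are the classical Rossby--Haurwitz waves; see \cite{HP} for further explicit
waves. At second order they carry a zonal current that cancels the differential
drift of the particles.
\end{remark}

\begin{remark}
The stable flows we construct lie near the rigid rotation, and we do not claim
that they explain planetary jets of large amplitude. The generic form of the
aging conjecture and the case $L=0$ of Theorem \ref{thm:L} are not settled here.
\end{remark}

Section \ref{sec:pre} collects the facts we use. In Section \ref{sec:rot} we
linearize the exponential map along the rigid rotation, and in Section
\ref{sec:comp} we reduce the equation $\exp(u)=R_\alpha$ to a finite-dimensional
gradient equation. Theorems \ref{thm:main} and \ref{thm:ell} are proved in
Section \ref{sec:main}, and Theorems \ref{thm:conv} and \ref{thm:L} in the two
appendices.

\section{Preliminary}\label{sec:pre}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm on
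each tangent space of $\D$, and $P$ for the orthogonal projection onto
divergence-free fields. Let $v^\perp$ be the rotation of $v$ by $\pi/2$, so that
$\mu(v,w)=v^\perp\cdot w$. Set
\[
dv^\flat=(\curl v)\mu,\qquad
\nabla^\perp\psi=(\operatorname{grad}\psi)^\perp,\qquad
\{\psi,f\}=\nabla^\perp\psi\cdot\operatorname{grad}f .
\]
Then $\curl\nabla^\perp\psi=\Delta\psi$, and \eqref{Euler} reads
\begin{equation}\label{Euler2}
\partial_tu=-P\big((\curl u)\,u^\perp\big).
\end{equation}

\begin{fact}[\cite{EM,Wo}]\label{fact:EM}
The $L^2$ metric on $\D$ is smooth. The map $\exp:X\to\D$ is defined everywhere
and smooth, and $D\exp(0)$ is the identity. For $u_0,v\in X$ we have Kelvin's
theorem and the Gauss lemma:
\begin{equation}\label{KG}
\big(u(t),(\eta_t)_*v\big)=(u_0,v),\qquad
\big(D\exp(u_0)u_0,\,D\exp(u_0)v\big)=(u_0,v).
\end{equation}
\end{fact}

We write $\log$ for the local inverse of $\exp$ near $e$.

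\begin{fact}[{\cite[Theorem 1]{EMP}, \cite[Theorem 8.2]{MP}}]\label{fact:index}
The operator $D\exp(u_0)$ is Fredholm of index zero. Let $E''$ be the second
variation of $\frac12\int_0^T\|\dot\eta_t\|^2dt$, defined on fields along $\eta$
that vanish at both ends and are $H^1$ in time with values in $L^2$. Its index is
finite, and equals the number of conjugate points in $0<t<T$ counted with their
finite multiplicities.
\end{fact}

\begin{fact}[{\cite[Chapter 8]{MW}}]\label{fact:bif}
Let $S(\alpha,p)$ be smooth near $(\alpha_0,0)\in\R\times\R^d$, with
$\nabla_pS(\alpha,0)=0$. Suppose that the Hessian at $p=0$ is nondegenerate for
$\alpha\ne\alpha_0$ and has different Morse indices on the two sides of
$\alpha_0$. Then $(\alpha_0,0)$ is a limit of solutions of $\nabla_pS=0$ with
$p\neq0$.
\end{fact}

\begin{lem}\label{lem:return}
If $\eta_T=R$ is an isometry, then $\eta_{t+T}=R\circ\eta_t$ for all $t\in\R$.
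\end{lem}

\begin{proof}
By \eqref{KG}, $(u(T),R_*v)=(u_0,v)=(R_*u_0,R_*v)$ for all $v\in X$. Hence
$u(T)=R_*u_0$. The solution with this initial velocity has the flow
$R\circ\eta_t\circ R^{-1}$. By uniqueness,
$\eta_{t+T}=R\circ\eta_t\circ R^{-1}\circ\eta_T=R\circ\eta_t$.
\end{proof}

\section{Rotationally symmetric manifolds}\label{sec:rot}

In this section and the next two, $M$ is rotationally symmetric, with Gauss
curvature $\kappa$. The free orbits are dense. Near such an orbit there are
coordinates $(h,\theta)$ in which
\[
g=c(h)^{-2}dh^2+c(h)^2d\theta^2,\qquad \mu=d\theta\wedge dh,\qquad
\{\psi,f\}=\psi_\theta f_h-\psi_hf_\theta .
\]
A prime denotes $d/dh$. On $S^2$ we have $h=z$ and $c^2=1-z^2$. The vorticity
$\omega_K=\curl K$ satisfies
\begin{equation}\label{omegaK}
\omega_K=-(c^2)',\qquad \omega_K'=2\kappa .
\end{equation}
For $m\ge1$, let $X_m\subset X$ be the space of fields invariant under
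$R_{2\pi/m}$. Thus $X_1=X$. We define the Coriolis operator by
\[
Bw=-P(\omega_K\,w^\perp).
\]

\begin{lem}\label{lem:B}
The operator $B$ is skew-adjoint in $L^2$, with norm at most $\max|\omega_K|$. It
commutes with the rotations, is compact on $X$, and satisfies $BK=0$. If $M$ is
not flat, then $B\ne0$ on every $X_m$.
\end{lem}

\begin{proof}
The first three properties are clear from the definition. Since $K$ is a
stationary solution, \eqref{Euler2} gives $BK=0$. We have
\begin{equation}\label{curlB}
\curl Bw=-\operatorname{div}(\omega_Kw)=-w\cdot\operatorname{grad}\omega_K ,
\end{equation}
so $B$ maps $H^s$ to $H^{s+1}$ and is compact. Let $w=\nabla^\perp(f(h)\cos
m\theta)$, with $f\not\equiv0$ supported where $\kappa\neq0$. Then \eqref{omegaK}
and \eqref{curlB} give $Bw\ne0$.
\end{proof}

The nonzero eigenvalues of $B$ are therefore of the form $\pm i\nu$ with $\nu>0$.
We call these $\nu$ the \emph{frequencies}. They have finite multiplicity, can
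accumulate only at $0$, and have smooth eigenfields.

For $u_0=\alpha K+v$, consider the flow in the rotating frame and its velocity,
\[
\zeta_t=R_{-\alpha t}\circ\eta_t,\qquad
w=\dot\zeta_t\circ\zeta_t^{-1}=(R_{-\alpha t})_*u-\alpha K .
\]
Since $K$ is a Killing field, $[K,y]=P((\curl y)K^\perp)$ for $y\in X$. Hence
\eqref{Euler2} becomes
\begin{equation}\label{rotEuler}
\partial_tw=\alpha Bw-P\big((\curl w)\,w^\perp\big),\qquad w|_{t=0}=v .
\end{equation}
For $\alpha$ in a bounded set and $v$ small, define
\[
F(\alpha,v)=\log\zeta_1=\log\big(R_{-\alpha}\circ\exp(\alpha K+v)\big)\in X .
\]
This map is smooth, because left composition with $R_{-\alpha}$ is smooth on
$\R\times\D$. It commutes with the rotations, so it preserves $X_m$. We have
$F(\alpha,0)=0$, and the equation $\exp(\alpha K+v)=R_\alpha$ is $F(\alpha,v)=0$.

\begin{lem}\label{lem:lin}
We have
\[
D_vF(\alpha,0)=T_\alpha:=\int_0^1e^{t\alpha B}\,dt .
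\]
The point $R_\alpha$, $\alpha>0$, is conjugate to $e$ along the rigid rotation if
and only if $\alpha\nu\in2\pi\mathbb Z$ for some frequency $\nu$.
\end{lem}

\begin{proof}
The path $\zeta$ depends smoothly on $v$ and is constant for $v=0$. Hence
$\|w(t)\|_{H^s}\le C\|v\|_{H^s}$ for $0\le t\le1$, and \eqref{rotEuler} gives
\begin{equation}\label{wlin}
w(t)=e^{t\alpha B}v+O(\|v\|_{H^s}^2)\quad\text{in }L^2 .
\end{equation}
Integrating $\dot\zeta_t=w\circ\zeta_t$ gives the formula. The operator
$T_\alpha-I$ is compact. Moreover $T_\alpha$ is the identity on $\ker B$, and acts
by $(e^{i\alpha\nu}-1)/(i\alpha\nu)$ where $B=i\nu$. Since
$D\exp(\alpha K)=DR_\alpha\circ T_\alpha$, the second claim follows.
\end{proof}

For the ellipsoids we need to know the largest frequency.

\begin{lem}\label{lem:spec}
Suppose $\kappa>0$. For each $k\ge1$, let $\nu_k$ be the largest frequency on
stream functions of the form $f(h)e^{ik\theta}$. Then $\nu_k$ is simple, has a
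positive profile $f$, and
\[
2>\nu_1>\nu_2>\cdots .
\]
The eigenvalues of $B$ on these stream functions are $i\nu$ with $\nu>0$, and the
eigenfunctions satisfy $-\Delta\psi=(2k/\nu)\kappa\psi$. The kernel of $B$
consists of the zonal fields.
\end{lem}

\begin{proof}
Here $M$ is a sphere, so every field in $X$ has a stream function. By
\eqref{curlB}, $B$ acts on stream functions as
$\psi\mapsto-2\Delta^{-1}(\kappa\psi_\theta)$. Use the Mercator coordinate
$x\in\R$, $dx=dh/c^2$, and put $\chi=\kappa c^2>0$. By the Gauss--Bonnet theorem,
$\int\chi\,dx=2$. On $f(x)e^{ik\theta}$ the operator $B$ acts as
\[
f\mapsto i\int_\R e^{-k|x-y|}\chi(y)f(y)\,dy .
\]
Up to the factor $i$, this is conjugate to the compact positive definite operator
with kernel $\chi(x)^{1/2}e^{-k|x-y|}\chi(y)^{1/2}$. The kernel is positive and
decreases strictly in $k$ off the diagonal. For $k=0$ it has rank one and norm
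$2$. The claims follow from the Perron--Frobenius theorem.
\end{proof}

\section{Computations near a conjugate point}\label{sec:comp}

Fix $m\ge1$ and $\alpha_0>0$, and suppose that
\[
N:=\ker T_{\alpha_0}\cap X_m\ne0 .
\]
This is the sum of the eigenspaces of $B$ in $X_m$ whose frequencies satisfy
$\alpha_0\nu\in2\pi\mathbb Z$. It is finite-dimensional and orthogonal to
$\ker B$, hence to $K$. On $N$ we have $e^{\alpha_0B}=I$, and therefore
\begin{equation}\label{cross}
T_\alpha|_N=(\alpha B)^{-1}(e^{\alpha B}-I)
=\frac{\alpha-\alpha_0}{\alpha_0}\,I+O\big((\alpha-\alpha_0)^2\big).
\end{equation}
Since $\dim N$ is even, a degree argument does not detect a bifurcation. Instead
we show that the reduced equation is a gradient, using the final momentum as the
variable.

\begin{prop}\label{prop:red}
There are a smooth map $v(\alpha,p)\in X_m$ and a smooth function $S(\alpha,p)$,
defined near $(\alpha_0,0)\in\R\times N$, with the following properties.
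\begin{enumerate}
\item $v(\alpha,p)=p+O\big(|p|^2+|\alpha-\alpha_0||p|\big)$.
\item $F(\alpha,v(\alpha,p))=\nabla_pS(\alpha,p)$.
\item $\nabla_pS(\alpha,0)=0$, and the Hessian of $S$ at $p=0$ is
$\frac{\alpha-\alpha_0}{\alpha_0}I+O((\alpha-\alpha_0)^2)$.
\item $S$ is invariant under the action of the rotations on $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N^\perp$ be the $L^2$-orthogonal complement of $N$ in $X_m$. Every $T_\alpha$
preserves $N$ and $N^\perp$. On $N^\perp$ the operator $T_{\alpha_0}$ is injective
and is a compact perturbation of $I$, so it is invertible. The implicit function
theorem gives a smooth map $y(\alpha,n)\in N^\perp$ such that
\[
f(\alpha,n):=F\big(\alpha,n+y(\alpha,n)\big)\in N
\]
for small $n\in N$ and $\alpha$ near $\alpha_0$. We have $y(\alpha,0)=0$,
$D_ny(\alpha,0)=0$ and $D_nf(\alpha,0)=T_\alpha|_N$.

Let $u_0=\alpha K+n+y(\alpha,n)$, so that $\zeta_1=\exp f$. Consider the final
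velocity, moved back by the rotation:
\[
V=DR_{-\alpha}\big(D\exp(u_0)u_0\big)=(\alpha K+w(1))\circ\zeta_1\in T_{\zeta_1}\D .
\]
The first expression shows that $V$ is smooth in $(\alpha,n)$. Define
$p=p(\alpha,n)\in N$ by
\[
(p,n')=\big(V,\,D\exp(f)\,n'\big)\qquad\text{for all }n'\in N .
\]
Then $p$ is smooth, and $p(\alpha,0)=0$ because $K\perp N$. At $\alpha=\alpha_0$
we have $f=O(|n|^2)$. By \eqref{wlin} and $e^{\alpha_0B}n=n$, it follows that
$p(\alpha_0,n)=n+O(|n|^2)$. So $(\alpha,p)$ can be used as coordinates in place of
$(\alpha,n)$, and $v=n+y(\alpha,n)$ satisfies (1).

Now fix $\alpha$ and vary $n$. Differentiating $\exp(u_0)=R_\alpha\circ\exp f$ and
using the Gauss lemma \eqref{KG}, we get
\[
d\big(\tfrac12\|u_0\|^2\big)=\big(V,\,D\exp(f)\,df\big)=(p,df).
\]
The last equality holds because $df$ takes values in $N$. Hence
\[
S:=(p,f)-\tfrac12\|u_0\|^2
\]
satisfies $dS=(f,dp)$, which is (2). The Hessian at $p=0$ is
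$T_\alpha|_N\circ(D_np(\alpha,0))^{-1}$, so (3) follows from \eqref{cross}. Every
step commutes with the rotations, which gives (4).
\end{proof}

\begin{lem}\label{lem:nonstat}
Suppose that $m$ is larger than the $L^2$ norm of $B$ on $X_m$. Then
$\alpha K+v(\alpha,p)$ is not a stationary solution for $p\ne0$ and $(\alpha,p)$
close to $(\alpha_0,0)$.
\end{lem}

\begin{proof}
By \eqref{Euler2}, the field $\alpha K+v$ is stationary if and only if
\[
\alpha\big(Bv-[K,v]\big)=P\big((\curl v)\,v^\perp\big).
\]
Suppose this holds along a sequence $(\alpha,p)\to(\alpha_0,0)$ with $p\ne0$.
Divide by $|p|$ and use Proposition \ref{prop:red}(1). A subsequence gives
$n\in N\setminus\{0\}$ with $Bn=[K,n]$.

Write $n=n_0+n_1$, where $n_0$ is the average of $n$ over the rotations. Since $B$
commutes with the rotations, $Bn_0=0$ and $Bn_1=[K,n_1]$. All angular Fourier
modes of $n_1$ are nonzero multiples of $m$, so $\|[K,n_1]\|\ge m\|n_1\|$. The
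hypothesis forces $n_1=0$. Then $Bn=0$, which is impossible in $N\setminus\{0\}$.
\end{proof}

\section{The main theorems: ellipsoid and sphere cases}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (1) fails, then $D_vF(\alpha_0,0)$ is invertible. The only zeros of $F$ near
$(\alpha_0,0)$ then have $v=0$, so (2) fails.

If (1) holds, apply Proposition \ref{prop:red} with $m=1$. The Hessian of $S$ is
negative definite for $\alpha<\alpha_0$ and positive definite for
$\alpha>\alpha_0$. By Fact \ref{fact:bif}, there are critical points
$(\alpha_j,p_j)\to(\alpha_0,0)$ with $p_j\ne0$. The fields
$u_j=\alpha_jK+v(\alpha_j,p_j)$ satisfy (2).

Lemma \ref{lem:return} gives $\eta_{t+1}=R_{\alpha_j}\circ\eta_t$. Hence the flow
stays in the compact set
\[
\{R_\beta\circ\eta_\tau\mid 0\le\beta\le2\pi,\ 0\le\tau\le1\}.
\]
Every point of this set is at distance at most $2\pi\|K\|+\|u_j\|$ from $e$.

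Finally, let $M$ be non-flat and take $m>\max|\omega_K|$. By Lemma \ref{lem:B},
$B$ has a frequency $\nu$ on $X_m$. For each $\alpha_0=2\pi k/\nu$,
$k=1,2,\dots$, the argument above applies in $X_m$. By Lemma \ref{lem:nonstat},
the resulting flows are non-stationary for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
We may increase $s$, so assume $s\ge10$.

\smallskip\noindent\emph{Step 1: the curve.}
The ellipsoid has $\kappa>0$. Let $Y$ be the positive profile for $\nu_m$ in Lemma
\ref{lem:spec}, normalized to be $1$ on the equator. Put
\[
\Lambda=2m/\nu_m,\qquad \alpha_0=2\pi/\nu_m=\pi\Lambda/m .
\]
By that lemma, $\nu_m$ is the largest frequency on $X_m$. So $N$ is the plane
spanned by $n=\nabla^\perp(Y\cos m\theta)$ and $\nabla^\perp(Y\sin m\theta)$.

The rotations act transitively on the circles of $N$, so $S$ depends only on
$\alpha$ and $|p|$. Thus $\nabla_pS(\alpha,\ve n)=\ve\,G(\alpha,\ve)\,n$, where
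$G$ is smooth and even in $\ve$. Also $G(\alpha_0,0)=0$ and
$\partial_\alpha G(\alpha_0,0)=1/\alpha_0$. The implicit function theorem gives an
even solution
\[
\alpha(\ve)=\alpha_0+\alpha_2\ve^2+O(\ve^4)
\]
of $G=0$. We set $u_\ve=\alpha(\ve)K+v(\alpha(\ve),\ve n)$. Since $\nu_m<2\le m$,
Lemma \ref{lem:nonstat} shows that $u_\ve$ is non-stationary for small $\ve\ne0$.

\smallskip\noindent\emph{Step 2: a formula for $\alpha_2$.}
By Lemma \ref{lem:return}, $\zeta_t$ has period $1$. So has the mean-zero stream
function $\psi$ of $w$. By \eqref{rotEuler} and \eqref{omegaK},
\[
\partial_t\Delta\psi+2\alpha\kappa\,\psi_\theta+\{\psi,\Delta\psi\}=0 .
\]
The field $w=\dot\zeta\circ\zeta^{-1}$ is $C^k$ in $(\ve,t)$ with values in
$H^{s-k}$. We may therefore expand
$\psi=\ve\psi_1+\ve^2\psi_2+\ve^3\psi_3+o(\ve^3)$, with $1$-periodic terms. By
\eqref{wlin},
\[
\psi_1=Y\cos\vartheta,\qquad \vartheta=m\theta+2\pi t,\qquad
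\Delta\psi_1=-\Lambda\kappa\psi_1 .
\]
The operator $\mathcal L=\partial_t\Delta+2\alpha_0\kappa\partial_\theta$ is
skew-adjoint on $1$-periodic functions. On functions of $(h,\vartheta)$ it equals
$\frac{2\pi}{m}\partial_\theta(\Delta+\Lambda\kappa)$.

At order $\ve^2$ we obtain
\[
\mathcal L\psi_2=-\{\psi_1,\Delta\psi_1\}
=\tfrac14\Lambda\kappa'Y^2\,\partial_\theta\cos2\vartheta .
\]
A particular solution is $W(h)\cos2\vartheta$, where
\begin{equation}\label{W}
(\Delta+\Lambda\kappa)(W\cos2m\theta)
=\frac{m\Lambda}{8\pi}\,\kappa'Y^2\cos2m\theta .
\end{equation}
This equation has a unique solution, because $\Lambda<4m/\nu_{2m}$. The
$1$-periodic solutions of the homogeneous equation have initial data in
$\ker B\oplus N$. Hence
\[
\psi_2=Z(h)+W\cos2\vartheta+Y(b_1\cos\vartheta+b_2\sin\vartheta)
\]
for some function $Z$ and constants $b_1,b_2$.

The condition $\zeta_1=e$ determines $Z$. For a smooth function $\phi$, we have
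$\frac{d}{dt}\phi\circ\zeta_t=\{\psi,\phi\}\circ\zeta_t$. Put
$\Psi(t)=\int_0^t\psi_1$. The terms of order $\ve^2$ in $\phi\circ\zeta_1=\phi$
give
\[
\{Z,\phi\}+\int_0^1\{\Psi,\{\psi_1,\phi\}\}\,dt=0 .
\]
Since $\Psi(0)=\Psi(1)=0$, integration by parts in $t$ and the Jacobi identity
turn the integral into $\frac12\int_0^1\{\{\Psi,\psi_1\},\phi\}\,dt$. Now
$\Psi=\frac1{2\pi}Y(\sin\vartheta-\sin m\theta)$ and
$\{Y\sin\vartheta,Y\cos\vartheta\}=mYY'$. Up to a constant, therefore,
\begin{equation}\label{Z}
Z=-\frac{m}{8\pi}\,q,\qquad q:=(Y^2)' .
\end{equation}

At order $\ve^3$ we obtain
\[
\mathcal L\psi_3+2\alpha_2\kappa\,\partial_\theta\psi_1
+\{\psi_1,\Delta\psi_2\}+\{\psi_2,\Delta\psi_1\}=0 .
\]
Multiply by $\partial_\theta\psi_1\in\ker\mathcal L$ and integrate over
$M\times[0,1]$. The terms containing $b_1,b_2$ drop out, since they produce only
even harmonics in $\vartheta$. With $\varphi_1=Y\cos m\theta$ and
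$\varphi_2=Z+W\cos2m\theta$, the result is
\begin{equation}\label{alpha2}
2\alpha_2\int_M\kappa(\partial_\theta\varphi_1)^2\mu
=-\int_M\partial_\theta\varphi_1\,
\big(\{\varphi_1,\Delta\varphi_2\}+\{\varphi_2,\Delta\varphi_1\}\big)\,\mu .
\end{equation}

\smallskip\noindent\emph{Step 3: the sphere.}
Here $\kappa=1$, $Y=(1-z^2)^{m/2}$, $\Lambda=m(m+1)$, $\alpha_0=\pi(m+1)$ and
$W=0$. The bracket terms in \eqref{alpha2} add up to
$\partial_\theta\varphi_1\,((\Delta+\Lambda)Z)'$. Using \eqref{Z} and integrating
by parts, we get
\[
2\alpha_2\int_{-1}^1Y^2\,dz
=-\frac m{8\pi}\int_{-1}^1\big(\Lambda q^2-(1-z^2)q'^2\big)\,dz .
\]
We have $q=-2mz(1-z^2)^{m-1}$ and $q'=-2m(1-z^2)^{m-2}(1-(2m-1)z^2)$. Let
$I_k=\int_{-1}^1(1-z^2)^kdz$, so that $I_k=\frac{2k}{2k+1}I_{k-1}$. The second and
fourth moments of $(1-z^2)^k$ are $\frac{I_k}{2k+3}$ and
$\frac{3I_k}{(2k+3)(2k+5)}$. Hence
\begin{gather*}
\int_{-1}^1q^2\,dz=\frac{4m^2I_{2m-2}}{4m-1},\\
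\int_{-1}^1(1-z^2)q'^2\,dz
=\frac{16m^2(3m-1)(m-1)}{(4m-3)(4m-1)}\,I_{2m-3}
=(3m-1)\int_{-1}^1q^2\,dz .
\end{gather*}
Since $\Lambda-(3m-1)=(m-1)^2$, this proves \eqref{shift}. In particular
$\alpha_2<0$.

\smallskip\noindent\emph{Step 4: the ellipsoids.}
Pull $M_a$ back to $S^2$ by $(x,y,z)\mapsto(ax,ay,z)$. The metric depends
real-analytically on $a>0$. The eigenvalue $\Lambda$ is simple among functions
$f\cos m\theta$, and the operator in \eqref{W} is invertible. By analytic
perturbation theory, $\Lambda$, $Y$, $W$ and $Z$ are analytic in $a$. By
\eqref{alpha2}, so is $\alpha_2$. It is nonzero at $a=1$, so its zeros form a
discrete set.

\smallskip\noindent\emph{Step 5: periodicity.}
Write $\alpha=\alpha(\ve)$ and $\eta_t=\exp(tu_\ve)$. Since
$\eta_{t+k}=R_{k\alpha}\circ\eta_t$ for integers $k$, claim (1) is immediate.

Let $\alpha/\pi$ be irrational, and suppose that $\eta$ returns to $e$. By Lemma
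\ref{lem:return} it is periodic; let $T>0$ be its first return time. Choose
integers $k_j\neq0$ with $R_{k_j\alpha}\to e$. Then
$R_{k_j\alpha}=\eta_{\tau_j}$ with $0<|\tau_j|\le T/2$. By the choice of $T$,
$\tau_j\to0$. Applying $\log$ shows that $\tau_ju_\ve$ is a multiple of $K$. This
is impossible, because $u_\ve$ is not stationary.

\smallskip\noindent\emph{Step 6: smoothness on the sphere.}
We use difference quotients along symmetries; a regularity result of this kind was
proved on the torus by Heslin \cite{H}. Let $u\in X$ satisfy $\exp u=R_\alpha$.
Let $Q_r$ be the flow of any Killing field $K'$ of $S^2$, and put
$u^r=(Q_r)_*u$. Then $u^r\to u$ in $H^s$, and
$\exp u^r=Q_r\circ R_\alpha\circ Q_r^{-1}$ is a smooth curve in $\D$. Hence
\[
\|D\exp(u)(u^r-u)\|_{H^s}=O(r)+o(\|u^r-u\|_{H^s}).
\]
Since $D\exp(u)$ is Fredholm, $\|y\|_{H^s}\le C\|D\exp(u)y\|_{H^s}+C\|y\|$ for all
$y\in X$. As $\|u^r-u\|=O(r)$, we conclude that $\|u^r-u\|_{H^s}=O(r)$. Thus
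$[K',u]\in H^s$. The Killing fields span every tangent plane, so $u\in H^{s+1}$.
Repeating the argument gives $u\in C^\infty$.
\end{proof}

\section{Appendix 1: Lagrangian stability implies conjugate points}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We first recall the form of the second variation in particle labels, see
\cite{MP}. Let $y(t)$ be smooth divergence-free fields vanishing for $t=0,T$, and
let $\phi^r_t$ be the time-$r$ flow of $y(t)$. The path $\eta_t\circ\phi_t^r$ has
velocity
\[
u+(\eta_t)_*\big(r\dot y-\tfrac{r^2}2[y,\dot y]\big)+O(r^3).
\]
Put $\omega_0=\curl u_0$. By \eqref{KG} and the identity
$(u_0,[y,\dot y])=-\int_M\omega_0\,\mu(y,\dot y)\,\mu$, the second variation is
\begin{equation}\label{second}
E''=\int_0^T\Big(\|(\eta_t)_*\dot y\|^2+\int_M\omega_0\,\mu(y,\dot y)\,\mu\Big)dt .
\end{equation}

Since $\omega_0$ is not constant, there are smooth functions $g_1,g_2$ with
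\[
b:=-\int_M\omega_0\{g_1,g_2\}\,\mu>0 .
\]
Let $y_i=\nabla^\perp g_i$, $C=\max(|y_1|^2+|y_2|^2)$ and
$\rho(t)=\|D\eta_t\|_{L^2}^{-2}$. On a time interval $J$, let $\tau$ increase from
$0$ to $2\pi$ with $\dot\tau=2\pi\rho/\int_J\rho$. Put
\[
y=(\cos\tau-1)y_1+(\sin\tau)y_2
\]
on $J$, and $y=0$ elsewhere. Then
$\mu(y,\dot y)=\dot\tau(1-\cos\tau)\{g_1,g_2\}$ and
$\|(\eta_t)_*\dot y\|^2\le C\dot\tau^2/\rho$. So \eqref{second} gives
\[
E''\le\frac{4\pi^2C}{\int_J\rho}-2\pi b .
\]
By hypothesis, this is negative for infinitely many disjoint intervals $J$. The
index is therefore unbounded as $T\to\infty$, and Fact \ref{fact:index} gives the
theorem.
\end{proof}

\section{Appendix 2: The first conjugate point on the sphere}

\begin{proof}[Proof of Theorem \ref{thm:L}]
For $b\in\R^3$ put $K_b(x)=b\times x$. Then $\|K_b\|^2=\frac{8\pi}3|b|^2$, and
$(u(t),K_b)=L\cdot b$ is conserved. Let $b(t)$ vanish for $t=0,T$, and let $Q^r_t$
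be the rotation with rotation vector $rb(t)$. Its angular velocity in the body
frame is
\[
\Omega=r\dot b-\tfrac{r^2}2\,b\times\dot b+O(r^3).
\]
The path $Q^r_t\circ\eta_t$ has kinetic energy $\frac12\|u+K_\Omega\|^2$, so
\[
E''=\int_0^T\Big(\frac{8\pi}3|\dot b|^2-L\cdot(b\times\dot b)\Big)dt .
\]
Let $b$ run once at constant speed around a unit circle through $0$, perpendicular
to $L$ and positively oriented about $L$. Then
\[
E''=\frac{32\pi^3}{3T}-2\pi|L| ,
\]
which is negative for $T>16\pi^2/(3|L|)$. Fact \ref{fact:index} gives the first
claim. For $u=K$ we have $|L|=8\pi/3$, so the bound is $2\pi$. The largest
frequency is $\nu_1=1$, so the bound is attained by Lemma \ref{lem:lin}.

For the last claim we use the prequantization lift, as in \cite{We}; compare
\cite{Po} for loops in Hofer's metric. Let $S^3$ have radius $2$, so that the Hopf
map onto $S^2$ is a Riemannian submersion. Its connection form $\lambda$ is dual
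to a unit vertical field $U$, and $d\lambda$ is the pullback of $\mu$.

For $v=\nabla^\perp\psi$ with $\int\psi\,\mu=0$, let $\hat v$ be the horizontal
lift of $v$ plus $\psi U$. Then $\hat v$ preserves $\lambda$, and
$|\hat v|^2=|v|^2+\psi^2$. Poisson brackets have mean zero, so $v\mapsto\hat v$ is
a homomorphism of Lie algebras. Hence the endpoint of a lifted isotopy depends
only on the homotopy class of the isotopy.

The field $\hat K$ generates a one-parameter subgroup of $SU(2)$ and has length
$(|K|^2+z^2)^{1/2}=1$. Its orbits are great circles. So for $\alpha\le2\pi$ the
lift of $R_\alpha$ moves every point of $S^3$ by the distance $\alpha$.

Now let $v(t)$ generate a path homotopic to $(R_t)_{0\le t\le\alpha}$. Every
trajectory of $\hat v$ has length at least $\alpha$. By Minkowski's inequality and
the Poincar\'e inequality $2\|\psi\|^2\le\|v\|^2$,
\[
\alpha\sqrt{4\pi}\le\int\big(\|v\|^2+\|\psi\|^2\big)^{1/2}dt
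\le\sqrt{3/2}\int\|v\|\,dt .
\]
So the length of the path is at least $\alpha\sqrt{8\pi/3}=\alpha\|K\|$.
\end{proof}

\end{document}
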